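\documentclass[11pt]{article}

\usepackage{fullpage,amsthm,amsmath,algorithm,algorithmic,paralist}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\INPUT}{\item[{\bf Input:}]}
\newcommand{\OUTPUT}{\item[{\bf Output:}]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{clm}[theorem]{Claim}

\newcommand{\E}[1]{\mathbf{E}\left[#1\right]}
\renewcommand{\P}[1]{\mathbf{P}\left[#1\right]}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{On the Matroid Secretary Problem with Adversarial Order:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oveis Gharan and Vondr\'ak \cite{OV13} proved that the secretary problem on a known matroid has a $40/(1-1/e)$-approximation when the weights are assigned at random and an adversary fixes the arrival order. Soto \cite{Soto13} lowered the factor to $16/(1-1/e)$. Both proofs split the matroid into uniformly dense minors. We give a short, self-contained proof of the theorem, with factor $20$, that does not decompose the matroid. Our algorithm inserts each arriving element into a fresh random ordering of the ground set, at a position that reflects its rank among the weights seen so far. It accepts the element unless it is spanned by its predecessors together with the current solution. The analysis consists of one coupling and one second-moment estimate.
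\end{abstract}

\section{Introduction}

In the classical secretary problem, candidates are interviewed in random order and one of them must be hired on the spot; the best one can be caught with probability $1/e$ \cite{Lindley61,Dynkin63}. Babaioff, Immorlica and Kleinberg \cite{BIK07} proposed a version in which several candidates may be hired, subject to a matroid constraint.

\paragraph{Matroid secretary problem.}
The elements of a matroid $\cM=(E,\cI)$ are presented one at a time, each with a non-negative weight. An algorithm accepts or rejects each element before seeing the next one, and it must keep the accepted set independent. It is an {\em $\alpha$-approximation} if the expected weight of this set is at least $1/\alpha$ times the expected maximum weight of an independent set.

\medskip

The problem comes in several models. We study the one called AO-RA-MK in \cite{OV13}:
\begin{compactitem}
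\item AO (adversarial order): an adversary fixes the arrival order and does not disclose it.
\item RA (random assignment): the adversary also fixes a hidden list of $|E|$ weights. Afterwards, these are matched to the elements uniformly at random.
\item MK (matroid known): from the start, the algorithm has $E$ and an independence oracle for all of its subsets.
\end{compactitem}

\subsection{Recent related work}

Whether random assignment allows a constant factor was asked in \cite{BIK07}. Soto \cite{Soto11} showed that it does when the order is random as well. Oveis Gharan and Vondr\'ak \cite{OV13} then obtained a $40/(1-1/e)$-approximation in the AO-RA-MK model, which is the theorem we reprove, and Soto \cite{Soto13} improved the factor to $16/(1-1/e)$. These proofs have three steps. They decompose $\cM$ into uniformly dense minors along its principal sequence, they design an algorithm for uniformly dense matroids, and they show that the decomposition preserves a $1-1/e$ fraction of the optimum.

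Santiago, Sergeev and Zenklusen \cite{SSZ23} treated unknown matroids under random assignment and random order by learning the densities of the principal minors. Their subroutine for dense matroids runs the classical algorithm on successive groups of unspanned elements. It tolerates an adversarial order, so it offers an alternative to the second step above, but it leaves the other two in place.

For adversarial weights and random order, Singla \cite{Singla26} recently gave a $4$-approximation, and Abdi et al.\ \cite{ABHHMS26} reach the optimal factor $e$. For a fixed order and independent random weights, factor $2$ is achievable when the distributions are known \cite{KW12}, and even when only one sample from each is supplied in advance \cite{ABHHMS26}. These results do not directly cover our model, where there is neither a random order nor an advance sample. Nor can we simply spend the first half of the input on sampling, since that half may hold nearly all of the rank.

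\subsection{Our results}

We prove that a single rule, applied to every non-loop element, is a $20$-approximation in the AO-RA-MK model. It uses only comparisons between weights and makes one span test per element. It has no sampling stage and does not call the classical secretary algorithm. None of the three steps above appears in the proof, and all we need about matroids is the definition of rank and span. The bound of \cite[Theorem 2.1]{OV13} for uniformly dense matroids follows with the same constant. Table~\ref{tab:results} compares the results; our aim is simplicity, and we have not optimized the factor.

\begin{table}[htb]
\centering
\begin{tabular}{|| l || c | c ||} \hline
Source & Approximation & Decomposition of $\cM$ \\ \hline\hline
Oveis Gharan and Vondr\'ak \cite{OV13} & $40/(1-1/e)\approx 63.3$ & principal sequence \\ \hline
Soto \cite{Soto13} & $16/(1-1/e)\approx 25.3$ & principal sequence \\ \hline
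This paper & $20$ & none \\ \hline
\end{tabular}
\caption{Results for the AO-RA-MK model}
\label{tab:results}
\end{table}

Several of the ideas have earlier sources. The closest is the matroid prophet inequality of Kleinberg and Weinberg \cite{KW12}. As they do, we split the optimum of an independent copy of the input into the part destroyed by our choices and the part that remains. They balance the two parts with numerical prices, while we use a random ordering. The coupling that makes this work is a version of the ``new better than used'' inequality of reliability theory \cite{BP75}. Accepting an element when it belongs to the optimum of an auxiliary instance is a familiar device; see e.g.\ \cite{KRTV13}. The independence of relative ranks is classical \cite{Renyi62}, and so is smoothing a rank into a uniform variable. Counting the top $j$ weights separately for each $j$ is also standard, and is done in \cite{Soto11}.

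\paragraph{Organization.}
Section~\ref{sec:top} describes the algorithm and shows that it collects enough of the top $j$ weights, for every $j$. Section~\ref{sec:weight} turns this into the approximation guarantee.

\section{Approximation without decomposing the matroid}

We may assume that $\cM$ has no loops. Indeed, the algorithm can recognize loops and ignore them. Once we condition on the weights of the loops, the other weights are still assigned uniformly at random to the other elements, and the optimum uses only those elements.

Let $e_1,\ldots,e_n$ be the arrival order and let $w_1>\cdots>w_n\geq 0$ be the weights. (Equal weights can be ordered by independent random tags.) We write $w(S)$ for the weight of a set $S$, $\opt$ for a maximum-weight independent set, and $H_j$ for the set of elements that receive $w_1,\ldots,w_j$. Thus $H_j$ is a uniformly random $j$-element subset of $E$.

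For an ordering $\pi$ of $E$, let $\pi(x)\in\{1,\ldots,n\}$ be the position of the element $x$, and let $\pi_{<x}$ be the set of elements before it. Given $A\subseteq E$, we say that
$$ x \mbox{ is {\em free} in } (A,\pi) \quad\mbox{if}\quad x\notin\spn(A\cup\pi_{<x}). $$
In words, the greedy algorithm would take $x$ if it started from $A$ and scanned $E$ in the order $\pi$.

\subsection{Approximation for the top $j$ weights}
\label{sec:top}

When $e_t$ arrives, we estimate the fraction of all weights that lie above it by a number $q_t$. We then invent a random ranking of the whole ground set that agrees with this estimate, and do what the greedy algorithm would do. Algorithm~\ref{alg:main} gives the details.

\begin{algorithm}[htb]
\caption{Random ranking algorithm for the AO-RA-MK model}
\label{alg:main}
\begin{algorithmic}[1]
\INPUT A loopless matroid $\cM=(E,\cI)$ on $n$ elements.
\OUTPUT An independent set $\alg\subseteq E$.
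\STATE $\alg\leftarrow\emptyset$
\FOR {$t=1,\ldots,n$}
\STATE Let $k_t$ be the number of elements among $e_1,\ldots,e_{t-1}$ that are heavier than $e_t$.
\STATE Draw $u_t\in(0,1]$ uniformly and set $q_t\leftarrow (k_t+u_t)/t$.
\STATE Shuffle $E\setminus\{e_t\}$ uniformly, and insert $e_t$ at position $\lceil nq_t\rceil$ to get an ordering $\pi_t$.
\STATE If $e_t$ is free in $(\alg,\pi_t)$, add it to $\alg$.
\ENDFOR
\RETURN $\alg$
\end{algorithmic}
\end{algorithm}

Each round uses fresh random choices and $O(n)$ independence queries. An accepted element is never spanned by those accepted before it, so the output is independent. From now on $\alg$ denotes the final output, and $A_t=\alg\cap\{e_1,\ldots,e_t\}$.

\begin{theorem}
\label{thm:main}
For every loopless matroid, every arrival order and every $1\leq j\leq n$, Algorithm~\ref{alg:main} satisfies
$$ \E{|\alg\cap H_j|}\geq\frac{1}{20}\,\E{\rank(H_j)}. $$
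\end{theorem}

Fix $j$, and put $p=j/n$ and $X_t=|H_j\cap\{e_1,\ldots,e_t\}|$. We first count the accepted elements that {\em appear} to be among the top $j$, meaning that $q_t\leq p$. Then we show that, after the first few rounds, this count is a good guide to the accepted elements that really are among the top $j$. Both parts rely on the following observation.

\begin{observation}
\label{obs:indep}
For each $t$, the number $q_t$ is uniform in $(0,1]$, and $\pi_t$ is a uniformly random ordering independent of $A_{t-1}$. Moreover, there is a random threshold $\theta_t\in[0,1]$ such that $q_t,\theta_t,X_t$ are mutually independent, and
$$ e_t\in\alg \iff q_t\leq\theta_t, \qquad\qquad e_t\in H_j \iff q_t\leq X_t/t. $$
\end{observation}

\begin{proof}
Under random assignment, three objects are mutually independent: the unordered set of the first $t$ weights, the relative order of the first $t-1$ weights, and the number $k_t$, which is uniform in $\{0,\ldots,t-1\}$. The first determines $X_t$. The second, together with the random choices of earlier rounds, determines $A_{t-1}$. The third, together with $u_t$, determines $q_t$. Hence $q_t$ and $\pi_t$ are distributed as stated.

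Moving $e_t$ earlier in the shuffle only shrinks its set of predecessors. So the positions at which it would be free are $1,\ldots,m$, for some $0\leq m\leq n$ determined by $A_{t-1}$ and the shuffle, and we take $\theta_t=m/n$. Finally, $e_t\in H_j$ exactly when $k_t<X_t$, which is equivalent to $q_t\leq X_t/t$.
\end{proof}

Let $g_t$ be the probability that $e_t$ is accepted and $q_t\leq p$. Since $q_t\leq p$ means $\pi_t(e_t)\leq j$, we have
\begin{equation}
\label{eq:g}
g_t=\P{e_t\mbox{ is free in }(A_{t-1},\pi_t),\ \ \pi_t(e_t)\leq j}=\E{\min(\theta_t,p)}\leq p.
\end{equation}

\begin{clm}
\label{cl:coupling}
$\E{\rank(H_j)}\leq 2\sum_{t=1}^n g_t$.
\end{clm}

\begin{proof}
Let $\sigma$ be a uniformly random ordering of $E$, independent of everything else. The set $S$ of its first $j$ elements is distributed as $H_j$. Define
$$ U=\{x\in S: x\mbox{ is free in }(\alg,\sigma)\},\qquad
   V=\{e_t\in\alg: e_t\in\spn(A_{t-1}\cup S)\}. $$
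Adding the elements of $S$ to $\alg$ in the order $\sigma$ shows that $\rank(\alg\cup S)=|\alg|+|U|$. Adding the elements of $\alg$ to $S$ in order of arrival shows that $\rank(\alg\cup S)=\rank(S)+|\alg|-|V|$. Therefore
$$ \rank(S)=|U|+|V|, $$
and it is enough to prove that $e_t$ lies in each of $U$ and $V$ with probability at most $g_t$.

If $e_t\in U$, then $\sigma(e_t)\leq j$, and $e_t$ is free in $(A_{t-1},\sigma)$ because $A_{t-1}\subseteq\alg$. The pair $(A_{t-1},\sigma)$ is distributed as $(A_{t-1},\pi_t)$, so $\P{e_t\in U}\leq g_t$ by \eqref{eq:g}.

For $V$, let $\tau$ be the ordering that lists $S$ first, in the order $\sigma$, and then $E\setminus S$, in the order $\pi_t$. It is uniformly random and independent of $A_{t-1}$, so $(A_{t-1},\tau)$ is also distributed as $(A_{t-1},\pi_t)$. When $\tau(e_t)>j$, the predecessors of $e_t$ in $\tau$ include all of $S$ and all of its predecessors in $\pi_t$. If such an $e_t$ is free in $(A_{t-1},\tau)$, then it is accepted and it lies outside $\spn(A_{t-1}\cup S)$. Thus
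$$ \P{e_t\in\alg}-g_t=\P{e_t\mbox{ is free in }(A_{t-1},\tau),\ \ \tau(e_t)>j}\leq\P{e_t\in\alg\setminus V}. $$
As $V\subseteq\alg$, this says that $\P{e_t\in V}\leq g_t$.
\end{proof}

Next we pass from the estimated ranks to the true ones.

\begin{clm}
\label{cl:moment}
If $tp\geq 1/4$, then $\P{e_t\in\alg\cap H_j}\geq g_t/5$.
\end{clm}

\begin{proof}
Let $Y=X_t/(tp)$. By Observation~\ref{obs:indep} and \eqref{eq:g},
$$ \P{e_t\in\alg\cap H_j}=\E{\min(\theta_t,pY)}\geq\E{\min(\theta_t,p)\min(1,Y)}=g_t\,\E{\min(1,Y)}. $$
Each element belongs to $H_j$ with probability $p$, and each pair with probability $\frac{j(j-1)}{n(n-1)}\leq p^2$. Hence $\E{Y}=1$ and $\E{Y^2}\leq 1+1/(tp)\leq 5$. For $y\geq 0$, the quantity $2y/5-y^2/25=1-(1-y/5)^2$ is at most $\min(1,y)$. So $\E{\min(1,Y)}\geq 2/5-5/25=1/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R=\E{\rank(H_j)}$; we have $R\geq 1$ because there are no loops. Fewer than $1/(4p)$ rounds have $tp<1/4$, and each of them has $g_t\leq p$. Together they contribute at most $1/4\leq R/4$ to $\sum_t g_t$. By Claims~\ref{cl:moment} and~\ref{cl:coupling},
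$$ \E{|\alg\cap H_j|}\geq\frac15\sum_{t:\,tp\geq 1/4}g_t\geq\frac15\left(\frac R2-\frac R4\right)=\frac{R}{20}. $$
\end{proof}

\subsection{Extension to the total weight}
\label{sec:weight}

The algorithm does not depend on $j$, so we can add up the bounds of Theorem~\ref{thm:main}.

\begin{corollary}
\label{cor:main}
Algorithm~\ref{alg:main}, run on the non-loop elements, is a $20$-approximation in the AO-RA-MK model.
\end{corollary}

\begin{proof}
With $w_{n+1}=0$, every set $I$ has weight $w(I)=\sum_{j=1}^n(w_j-w_{j+1})\,|I\cap H_j|$. Since $|\opt\cap H_j|\leq\rank(H_j)$, Theorem~\ref{thm:main} gives
\begin{equation}
\label{eq:sum}
\E{w(\alg)}\geq\frac1{20}\sum_{j=1}^n(w_j-w_{j+1})\,\E{\rank(H_j)}\geq\frac1{20}\,\E{w(\opt)}.
\end{equation}
\end{proof}

This completes the proof of the main result. For uniformly dense matroids, \cite[Theorem 2.1]{OV13} compares the algorithm with the sum of the largest weights instead of the optimum. We recover that statement as well, using the computation of \cite[Lemma 3.1]{Soto11}, which we repeat.

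\begin{corollary}
Suppose that $\cM$ has rank $r\geq 1$ and is uniformly dense, i.e., $|S|\leq\frac nr\rank(S)$ for all $S\subseteq E$. Then $\E{w(\alg)}\geq\frac1{40}\sum_{i=1}^r w_i$.
\end{corollary}

\begin{proof}
Any $k<r$ elements span at most $kn/r$ elements. So, given $H_k$, the element of weight $w_{k+1}$ falls outside $\spn(H_k)$ with probability at least $1-k/r$ (here $H_0=\emptyset$). With $m=\min(j,r)$, we get $\E{\rank(H_j)}\geq\sum_{k=0}^{m-1}(1-k/r)\geq m/2$. Now use the first inequality of \eqref{eq:sum} and the identity $\sum_j(w_j-w_{j+1})\min(j,r)=\sum_{i=1}^r w_i$.
\end{proof}

\section{Conclusion and open questions}

A constant factor in the AO-RA-MK model can be obtained by imitating the greedy algorithm on random rankings, with no structure theory. Advance knowledge of the matroid is used to discard loops and to test spans that involve elements yet to arrive. Some such knowledge is necessary: if only $n$ is known, there is a lower bound of $\Omega(\log n/\log\log n)$ \cite{OV13}.

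Our analysis loses a factor of $2$ in Claim~\ref{cl:coupling} and a factor of $10$ in estimating ranks. We do not know the best possible factor. In particular, can the factor $e$, now known for adversarial weights in random order \cite{ABHHMS26}, also be achieved for random weights in adversarial order?

\end{document}
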